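# Characteristic classes of formality morphisms in all depths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willwacher showed that the wheel weights of a stable formality morphism are the depth-one coefficients of its Drinfeld associator. We extend this to the whole associator. Every coefficient of weight $n$ is a universal linear combination of weights of graphs with $n+1$ vertices, none of them on the real line. These combinations form the homology of an explicit complex of directed graphs, which we compute. They are a complete set of homotopy invariants, they exhaust the polynomial homotopy invariants, and they can also be read off from any formality morphism on chains.

## 1. Introduction

### Known results

Let $k=\mathbb R$ or $\mathbb C$. A *stable formality morphism* $U$ is a family of weights $c_\Gamma(U)\in k$, one for each Kontsevich graph. The weights must define an $L_\infty$ quasi-isomorphism $T_{\rm poly}\to D_{\rm poly}$ extending the Hochschild–Kostant–Rosenberg map in every dimension [D, W1]. They are normalized as in [W1], so for Kontsevich's morphism $U^K$ they are his integrals [K]. We call vertices of type I *aerial* and vertices of type II *ground* vertices.

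We use the following facts.

* **(F1)** Kontsevich's graph complex satisfies $H^{<0}(\mathsf{GC}_2)=0$ and $H^0(\mathsf{GC}_2)\cong\mathfrak{grt}_1$, with loop order corresponding to weight [W2]. Every class is represented by graphs without cut vertices [DR].
* **(F2)** The group $\exp H^0(\mathsf{GC}_2)=\mathrm{GRT}_1$ acts simply transitively on homotopy classes of stable formality morphisms [D]. As in [W1, RW], let $U\mapsto\Phi_U$ be the equivariant map to Drinfeld associators that sends $U^K$ to the Alekseev–Torossian associator $\Phi_{AT}$. The associator $\Phi_{AT}$ is even [AT, SW].
* **(F3)** The Lie algebra $\mathfrak{grt}_1$ is free on generators $\sigma_3,\sigma_5,\dots$ [Br, O, W3]. This is used only for numerical dimension counts.

Let $W_n$ be the wheel with a directed rim of length $n\ge2$ and spokes pointing outwards. The main theorem of [W1] states that
$$c_{W_n}(U)=\text{the coefficient of }X^{n-1}Y\text{ in }\Phi_U. \tag{1}$$
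It also identifies this number with a Duflo coefficient of $U$, and with a wheel weight of any extension of $U$ to chains. In particular $c_{W_2}=-1/24$.

For particular morphisms more is known. The logarithmic morphism corresponds to $\Phi_{KZ}$ [RW]. Its weights are combinations of normalized multiple zeta values [BPP], and they span all of these [R]. Furusho expressed the coefficients of $\Phi_{AT}$ through iterated integrals of Kontsevich forms [Fu].

For arbitrary $U$, I know of no extension of (1) that sees the whole associator. The invariants (1) are incomplete, because the commutator subgroup of $\mathrm{GRT}_1$ fixes them.

### The new result

Graphs are finite, nonempty and directed, and have no edge from a vertex to itself. Their edges are ordered, and reordering multiplies a graph by the sign of the permutation. So a graph with two parallel edges of the same direction is zero.

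A set $A$ of vertices is *closed* if no edge leaves it. For a graph $\Gamma$ without ground vertices, put
$$\partial\Gamma=\sum_i(-1)^{i-1}\,\Gamma/e_i,\qquad \Delta\Gamma=\sum_{\substack{\emptyset\ne A\subsetneq V(\Gamma)\\ A\text{ closed}}}\pm\ \Gamma/A\otimes\Gamma|_A .$$
A contraction $\Gamma/e_i$ that creates an edge from a vertex to itself is zero. The graph $\Gamma/A$ is obtained by collapsing the induced subgraph $\Gamma|_A$ to one ground vertex. The sign is that of moving the edges of $\Gamma|_A$ to the end.

We will see that $P=\ker\Delta$ is stable under $\partial$. Its elements are called *primitive*. Define
$$\mathcal A_n=\text{the homology of }(P,\partial)\text{ at graphs with }n+1\text{ vertices and }2n\text{ edges},\qquad \mathcal A=\bigoplus_{n\ge0}\mathcal A_n .$$
For a primitive cycle $z=\sum z_\Gamma\Gamma$, put $\chi_z(U)=\sum z_\Gamma\,c_\Gamma(U)$. The wheel $W_n$ is a primitive cycle, since every term of $\partial W_n$ and $\Delta W_n$ vanishes.

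**Theorem.**

1. The number $\chi_z(U)$ depends only on the class of $z$ in $\mathcal A$ and on the homotopy class of $U$.
2. For every word $w$ of length $n$ in $X,Y$ there is a unique class $z_w\in\mathcal A_n$ such that, for all stable formality morphisms $U$,
$$\Phi_U=\sum_w\chi_{z_w}(U)\,w .$$
The classes $z_w$ span $\mathcal A_n$.
3. Gluing graphs at a vertex makes $\mathcal A$ a graded algebra, and $z\mapsto\chi_z$ is multiplicative. This algebra is isomorphic to $\mathcal O(\mathrm{GRT}_1)[t]$, with $t$ of weight $2$. Hence
$$\sum_n\dim\mathcal A_n\,s^n=\frac1{1-s^2-s^3}.$$
4. Every homotopy invariant polynomial in the weights of arbitrary Kontsevich graphs equals $\chi_z$ for some $z\in\mathcal A$. The class $z$ is unique modulo the ideal generated by $1+24W_2$.
5. For every $z\in\mathcal A$ there is a linear combination $\tilde z$ of Shoikhet graphs with one boundary vertex such that, for every stable formality morphism $(U,V)$ on cochains and chains, the $V$-weight of $\tilde z$ is $\chi_z(U)$.

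In this language, (1) says that $z_{X^{n-1}Y}=[W_n]$. Parts 2 and 5 extend the equalities $f^{\rm assoc}=f^{\rm curv}=f^{\rm chain}$ of [W1] to all depths. Part 4 says that every polynomial invariant is a curvature invariant, as [W1] showed for $f^{\rm Duflo}$.

**Corollary.** Two stable formality morphisms are homotopic if and only if all $\chi_z$ agree on them. In particular, the weights of graphs without ground vertices determine the homotopy class.

This follows from parts 1 and 2 and (F2). The wheels fail to generate $\mathcal A$ in weight $8$: there $\dim\mathcal A_8=4$, while products of wheels span at most three dimensions.

The classes $z_w$ are characterized by finite linear systems over $k$. I do not give a closed formula for them.

The main work is an upper bound for $\dim\mathcal A_n$, together with the fact that primitive cycles detect $\mathfrak{grt}_1$ (Sections 3 and 4). The gluing product then gives the matching lower bound (Section 5).

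## 2. Homotopy invariance

Let $\mathcal G(m)$ be spanned by graphs with $m$ labelled ground vertices, which have no outgoing edges, and any number of unlabelled aerial vertices. The degree of a graph is
$$2\,\#\{\text{aerial vertices}\}-\#\{\text{edges}\}.$$
The composition $x\circ_i y$ replaces ground vertex $i$ of $x$ by $y$ and sums over all ways of reattaching the loose edges. The edges of $x$ come first. This makes $\mathcal G$ an operad.

Let $\delta_0$ replace an aerial vertex by a new first edge $a\to b$, summed over all aerial vertices and all reattachments. It is a derivation of square zero. It represents the Chevalley–Eilenberg differential of the Schouten bracket.

Let $\mathcal G(1)_+$ be spanned by the graphs in $\mathcal G(1)$ that have an aerial vertex. Define the complex
$$Q=\mathcal G(0)\,/\,\mathcal G(1)_+\circ\mathcal G(0).$$
Pair two graphs by the signed count of isomorphisms between them. Then $\partial$ is the transpose of $\delta_0$, and $\Delta$ is the transpose of $\circ:\mathcal G(1)_+\otimes\mathcal G(0)\to\mathcal G(0)$. So $P$ is a complex, namely the graded dual of $Q$.

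**Proof of part 1.** Write $U^{(m)}=\sum c_\Gamma\,\Gamma/|\mathrm{Aut}\,\Gamma|$ for the part of $U$ with $m$ ground vertices, and put $u=U^{(0)}$. Then $\chi_z(U)=\langle z,u\rangle$.

The Hochschild differential produces no term without ground vertices. So that component of the $L_\infty$ equation is
$$\delta_0u=\pm\,U^{(1)}\circ u .$$
For a homotopy $U_t+h_t\,dt$, the corresponding component is
$$\dot u_t=\pm\,\delta_0h_t^{(0)}\pm U_t^{(1)}\circ h_t^{(0)}\pm h_t^{(1)}\circ u_t .$$
Thus $u$ is a cocycle in the completion of $Q$, and its class is a homotopy invariant. ∎

We now make $Q$ smaller. Graphs with an aerial *sink* (a vertex with no outgoing edge) span a differential ideal of $\mathcal G$. Let $\mathcal K$ be the suboperad of connected graphs in the quotient. It is graded by *loop order*, the first Betti number. Let $\bullet$ be the graph consisting of one aerial vertex. Then
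$$Q=k\bullet\ \oplus\ Q_+,\qquad Q_+=\mathcal K(0)\,/\,\mathcal K(1)_+\circ\mathcal K(0). \tag{2}$$

Indeed, every graph with a sink, other than $\bullet$, has the form $a\circ\bullet$. If $g$ is an isolated ground vertex, then $x_1\sqcup x_2=(x_1\sqcup g)\circ x_2$. So graphs of both kinds vanish in $Q$. Also $a\circ(x_1\sqcup x_2)=(a\circ(x_1\sqcup g))\circ x_2$, so only relations $a\circ x$ with $x$ connected are needed. Those with $a$ disconnected, or with an aerial sink in $a$ or $x$, give nothing new. This proves (2).

In particular, primitive chains involve only connected graphs, and $\mathcal A_n$ is dual to the part $H^2(Q)_n$ of loop order $n$.

## 3. The cohomology of $\mathcal K$

Let $\tau\in\mathcal K(1)$ be the single edge from an aerial vertex to the ground vertex. In $\mathcal K$ we have $\delta_0\tau=\tau\circ\tau$. Hence
$$\delta=\delta_0-[\tau,-]$$
is a derivation of square zero. It induces the same differential as $\delta_0$ on $Q_+$. From now on $\mathcal K$ carries $\delta$.

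The transpose of $\delta$, again written $\partial$, sums over contractions of *contractible* edges. An edge $a\to b$ is contractible if $a$ is not univalent, and either $b$ is aerial or $a$ has out-degree one.

The next argument is modelled on the computation of the cohomology of Kontsevich's graph operad [LaV].

**Lemma 1.** For $m\ge1$, the space $H(\mathcal K(m))$ has dimension $(m-1)!$ and lies in degree $0$ and loop order $0$. The space $H(\mathcal K(2))$ is spanned by the antisymmetric graph $\beta=(1\leftarrow\bullet\to2)$. The only relation among the compositions of $\beta$ with itself in $H(\mathcal K(3))$ is the Jacobi identity.

*Proof.* Work in the transposed complex, omitting the operadic unit if $m=1$. Let $g$ be the last ground vertex.

Let $s$ turn $g$ into an aerial vertex $g'$ and add a new first edge from $g'$ to a new ground vertex $g$. An edge contractible in $\Gamma$ stays contractible in $s\Gamma$, and these terms cancel in $\partial s+s\partial$. The other contractible edges of $s\Gamma$ are the new edge, and the edges $a\to g'$ with $a$ of out-degree at least two. So
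$$\partial s+s\partial=1-\pi,$$
where $\pi$ takes values in the span $L_1$ of graphs in which $g$ is univalent and its neighbour $v$ has out-degree at least two. This span is a subcomplex, and $\pi=1$ on it. So $L_1$ has the same homology as the whole complex.

On $L_1$, let $s'$ replace $v\to g$ by $v'\to g$, where $v'$ is a new aerial vertex, and add a new first edge $v'\to v$. An old edge becomes newly contractible only if it is the sole remaining edge out of $v$ and ends at a ground vertex. So $\partial s'+s'\partial=1-\pi'$. Here $\pi'$ is a projection onto the subcomplex $L_2$ in which the neighbour of $g$ is a bivalent source joined to another ground vertex.

For $m=1$ we have $L_2=0$. For $m\ge2$, deleting $g$ and its neighbour identifies $L_2$ with $m-1$ copies of the dual of $\mathcal K(m-1)$. This preserves degree and loop order. Induction gives the first two assertions.

Write $\beta_{ij}$ for a bivalent source joined to $i$ and $j$. For $m=3$ we have found the homology basis $\beta_{12}\beta_{13}$, $\beta_{12}\beta_{23}$. Both graphs occur in $\beta(\beta(1,2),3)$, and only the first occurs in $\beta(\beta(1,3),2)$. So the three formal compositions satisfy exactly one relation. They form the sum of the sign and standard representations of $S_3$. The relation therefore spans the sign representation, and is the Jacobi identity. ∎

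Repeatedly deleting univalent aerial vertices reduces a graph of $\mathcal K$ to its *core*. The graph is recovered by attaching a rooted tree, directed towards its root, at each vertex of the core. The cores span a dg suboperad $\mathcal K'\subset\mathcal K$.

Let $\mathfrak a\subset\mathcal K(1)$ be the part of loop order zero. It is spanned by rooted trees. It is the Grossman–Larson Hopf algebra [GL] with odd edges: the product is $\circ$, and the coproduct distributes the subtrees at the root over two factors. By Lemma 1, $H(\mathfrak a)=k$.

Filter $\mathcal K$ by the number of aerial vertices in the core. In the associated graded complex, each core contributes a tensor product of copies of $\mathfrak a$, one for each vertex, modulo its automorphisms. Therefore **the inclusion $\mathcal K'\to\mathcal K$ is a quasi-isomorphism.**

There is a chain map $\mathsf{GC}_2\to\mathcal K'(0)$, taken in each loop order, which raises degree by $2$. It sums over all directions of the edges and discards graphs with sinks. The next lemma is closely related to the computations of sourced graph complexes in [Z, M]. We prove the form we need.

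**Lemma 2.** We have $H^{<2}(\mathcal K'(0))=0$. The map $H^0(\mathsf{GC}_2)_n\to H^2(\mathcal K'(0))_n$ is an isomorphism for $n\ne2$. For $n=2$ the source is zero and the target has dimension at most one.

*Proof.* There are no graphs of loop order $0$. In loop order $1$ there are only directed cycles. The cycle of length $j$ has degree $j$, and it vanishes by symmetry for $j=2$. So fix $n\ge2$, and let $C$ be the dual of $\mathcal K'(0)_n$.

*Step 1: removing passing vertices.* A vertex is *passing* if it has exactly one incoming and one outgoing edge. Graphs without passing vertices span a subcomplex $C_0$.

Filter $C$ by the number of non-passing vertices. The associated graded differential shortens the directed paths between these vertices. On a path $p_j$ of length $j$, it gives $p_{j-1}$ for odd $j\ge3$, and zero otherwise. So only $p_1$ survives. For a closed path, $p_1$ is absent and nothing survives. Hence $C_0\to C$ is a quasi-isomorphism.

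*Step 2: skeletons.* A graph in $C_0$ has a *skeleton* $S$. This is an undirected multigraph whose vertices are those of valence at least three. Say $S$ has $\nu$ vertices and $e=n+\nu-1$ edges. Each edge $ab$ of $S$ is in one of three states:
$$a\to b,\qquad a\leftarrow b,\qquad a\leftarrow\bullet\to b .$$
In all cases $a\neq b$, so $\nu\ge2$.

Filter by $\nu$. The associated graded differential sends the third state to the difference of the first two. So the assignments of states are the faces of a cube $I^e$. The allowed faces form the subcomplex $K(S)$ on which no vertex of $S$ is a sink. A face of dimension $j$ has degree $2\nu-e+j$.

For a nonempty set $A$ of vertices of $S$, let $T_A$ be the quotient of $C_*(I^e)$ spanned by the faces on which all vertices of $A$ are sinks. Inclusion–exclusion gives an exact sequence
$$0\to C_*(I^e,K(S))\to\bigoplus_{|A|=1}T_A\to\bigoplus_{|A|=2}T_A\to\dots\to T_{V(S)}\to0 .$$
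Each $T_A$ is a tensor product over the edges. An edge with exactly one end in $A$ contributes an acyclic factor. Since $S$ is connected, $T_A$ is acyclic unless $A=V(S)$, and $T_{V(S)}$ is a line in dimension $e$.

So $H_*(I^e,K(S))$ is a line in dimension $e-\nu+1=n$. The reduced homology of $K(S)$ is therefore a line $\ell(S)$ in dimension $n-1$, which is degree $\nu$.

*Step 3: comparison.* Let $q$ be the transpose of $\mathsf{GC}_2\to\mathcal K'(0)$, restricted to $C_0$. On the associated graded complex it is induced by the augmentations of the $K(S)$. So $q$ is surjective. Its kernel is computed by a complex with terms $\ell(S)_{\mathrm{Aut}\,S}$ in degree $\nu(S)$, where the action includes the signs from the order of the edges.

Thus $H_{<2}(\ker q)=0$. In degree $2$ the only skeleton is $\Theta$, with two vertices and $n+1$ edges. So $\dim H_2(\ker q)\le1$.

For $n\ge3$, let $S$ be the triangle with edge multiplicities $1,2,n-1$. Only its simple edge can be contracted without giving zero, and the result is $\Theta$. Over each face of $K(\Theta)$, the allowed states of this edge form an interval or a point. So contraction gives an isomorphism $\ell(S)\to\ell(\Theta)$. It is equivariant for $\mathrm{Aut}\,S$, hence surjective on coinvariants. Thus $H_2(\ker q)=0$ for $n\ge3$.

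The long exact sequence of $q$ and (F1) finish the proof. ∎

## 4. A resolution of $Q_+$

Let $B$ be the arity-zero part of the operadic bar construction of $\mathcal K$. It is spanned by rooted trees whose vertices, called *pieces*, are graphs of $\mathcal K$ other than the unit. The ground vertices of a piece are matched with its children. Each piece contributes its degree minus one. The differential is $\delta+d$, where $d$ composes a piece with one of its children.

The following lemma is a freeness statement, in the spirit of the theorem that free pre-Lie algebras are free Lie algebras [C].

**Lemma 3.** The homology of $(B,d)$ is concentrated in one-piece trees, where it equals $Q_+[1]$.

*Proof.* The homology in one-piece trees is $Q_+[1]$ by (2). To prove the vanishing, label all aerial vertices and edges by fixed finite sets, and allow parallel edges. We recover $B$ by taking sign-twisted coinvariants, which is exact.

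*Heights.* Assign heights to the vertices of all pieces, starting from the leaves of the tree.

* A ground vertex gets the largest height occurring in the corresponding child.
* An aerial vertex gets $1$ plus the largest height of the head of an edge leaving its strongly connected component. If there is no such edge, it gets $1$.

The vertices of largest height in a piece, or in a set of vertices, are its *top* vertices. The top vertices of a piece are aerial.

Let $\varphi$ be the sum, over all edges, of the height of the head. When a piece is composed with a child, no height increases. If every loose edge is attached to a top vertex of the child, then all heights and $\varphi$ are unchanged. Otherwise $\varphi$ decreases. Filtering by $\varphi$, we may therefore replace $d$ by the differential $d'$ that attaches loose edges only to top vertices.

*Branches.* Let $\Gamma$ be a one-piece tree. A *branch* is a nonempty proper closed set $A$ such that $\Gamma|_A$ is connected and every edge entering $A$ ends at a top vertex of $A$. Write $h(A)$ for the largest height in $A$.

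Suppose that branches $A,A'$ meet and $A'\not\subset A$. Since $A'$ is connected and $A$ is closed, some edge runs from $A'\setminus A$ into $A$. Its head has height $h(A)$, so $h(A')>h(A)$. This has three consequences:

* Any two branches are nested or disjoint.
* The top vertices of a branch lie in no smaller branch.
* An edge enters at most one branch.

Now move the head of an edge entering a branch $A$ to another top vertex of $A$. This changes neither the strongly connected components nor the heights. Every branch remains a branch, as one checks separately for branches containing $A$, strictly contained in $A$, and disjoint from $A$. The move is reversible, so the set of branches is unchanged. Call graphs *equivalent* if they are related by such moves.

*Decomposition.* Cutting $\Gamma$ along any set of branches gives a tree of pieces with the same heights. Conversely, take a tree of pieces and compose all of them using top vertices. The result is well defined up to equivalence, and each non-root piece together with its descendants gives a branch.

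Consequently $(B,d')$ is a direct sum over equivalence classes, with summands
$$\bigotimes_{A\text{ a branch}}\Big(k\longrightarrow k\big[\mathrm{Maps}(\{\text{edges entering }A\},\{\text{top vertices of }A\})\big]\Big).$$
In each factor, the left term means that $A$ is cut, and the arrow sends $1$ to the sum of all maps. Every arrow is injective. So all homology lies in the term with no cuts. ∎

Let $B'\subset B$ be spanned by the trees whose pieces lie in $\mathcal K'$. Its nullary and unary pieces have positive loop order. So in each loop order, the number of pieces in $B'$ is bounded. This fails for $B$, which is why we need the next step.

**Lemma 4.** The projection $B'\to Q_+[1]$ is a quasi-isomorphism.

*Proof.* Fix the loop order. Let $\widehat B$ be the completion of $B$ with respect to the total number of aerial vertices. This number is preserved by $d$ and raised by $\delta$. So Lemma 3 shows that $\widehat B\to Q_+[1]$ is a quasi-isomorphism. It remains to treat $B'\to\widehat B$.

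Call a piece *essential* if it does not lie in $\mathfrak a$. Let $r$ be the number of essential pieces, and $N$ the total number of aerial vertices in their cores. The differential does not decrease $N-r\ge0$, and the resulting filtration is complete.

The associated graded differential is zero on $B'$. On $\widehat B$, it applies $\delta$ to rooted trees and performs those compositions with pieces from $\mathfrak a$ that change no core.

Fix a tree $T$ of cores, that is, a generator of $B'$. For each piece $v$ of $T$, with $a(v)$ aerial vertices, define recursively
$$M_v=\mathfrak a^{\otimes a(v)}\otimes\bigotimes_{v'\text{ a child of }v}\mathrm{Bar}(\mathfrak a,\mathfrak a,M_{v'}).$$
Here $\mathrm{Bar}$ is the normalized two-sided bar construction, and $\mathfrak a$ acts on $M_v$ diagonally from the left. The first factor records the rooted trees attached at aerial vertices. Each bar factor records the rooted tree at a ground vertex, followed by a chain of inessential pieces.

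The part of $\mathrm{gr}\,\widehat B$ belonging to $T$ is the completion of $\mathrm{Bar}(k,\mathfrak a,M_{\rm root})$, modulo the automorphisms of $T$. The augmentations $\mathrm{Bar}(\mathfrak a,\mathfrak a,M)\to M$ give maps
$$\mathrm{Bar}(k,\mathfrak a,M_{\rm root})\to\mathrm{Bar}(k,\mathfrak a,\mathfrak a^{\otimes N})\to k\otimes_{\mathfrak a}\mathfrak a^{\otimes N}\cong\mathfrak a^{\otimes(N-1)} .$$
Since $\mathfrak a$ is a Hopf algebra and $N\ge1$, the diagonal module $\mathfrak a^{\otimes N}$ is free on $1\otimes\mathfrak a^{\otimes(N-1)}$. So both maps are quasi-isomorphisms for the bar differentials. They preserve the number of aerial vertices and commute with $\delta$. After completion they are therefore quasi-isomorphisms for the total differentials.

Finally, $\mathfrak a^{\otimes(N-1)}$ is finite-dimensional in each degree and has cohomology $k$. This class corresponds to $T$ itself. Hence $\mathrm{gr}\,B'\to\mathrm{gr}\,\widehat B$ is a quasi-isomorphism. ∎

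Let $\mathfrak g_n$ be the weight $n$ part of $\mathfrak{grt}_1$. Let $R=\bigoplus_n R_n$ be the algebra of polynomial functions on $\mathfrak{grt}_1$, graded by weight. The exponential identifies $R$ with $\mathcal O(\mathrm{GRT}_1)$. Put
$$R_{[n]}=R_n\oplus R_{n-2}\oplus R_{n-4}\oplus\cdots .$$

**Proposition 5.** The natural map $\mathfrak g_n\to H^2(Q)_n$ is injective, and $\dim\mathcal A_n\le\dim R_{[n]}$.

*Proof.* The case $n=0$ is clear. For $n>0$, Lemma 4 gives $H^2(Q)_n=H^1(B')_n$.

Filter $B'$ by the number of pieces. This filtration is finite in each loop order. The first page consists of trees decorated by $H(\mathcal K')$. By Lemma 1 there are no unary pieces, and each piece of arity at least two contributes degree $-1$. By Lemma 2, each leaf contributes degree at least $1$.

A tree with $j$ leaves has at most $j-1$ other pieces, so its degree is at least $1$. Equality holds exactly when the tree is binary and all its leaves lie in $E:=H^2(\mathcal K'(0))$.

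In particular, the quotient of $B'$ by the one-piece trees has no cohomology in degree $0$. So $E\to H^1(B')$ is injective. With Lemma 2, this proves the first claim.

Next, $\dim H^1(B')_n$ is bounded by the dimension of the kernel of $d$ on these binary trees in loop order $n$. Composing $\beta$ with a leaf gives zero, since $H(\mathcal K'(1)_+)=0$. So $d$ only composes $\beta$ with $\beta$.

By Lemma 1, the kernel on binary trees with $j$ labelled leaves is the arity $j$ part of the Koszul dual cooperad of $\mathsf{Lie}$. This is the one-dimensional sign representation [LV, §§7.3, 13.2]. The leaves have odd degree in $B'$, so the kernel is $\bigoplus_{j\ge1}S^j(E)$. By Lemma 2, its part of loop order $n$ has dimension at most $\dim R_{[n]}$. ∎

## 5. Products, and the proof of parts 2–4

Consider connected graphs with a base vertex and no ground vertices. The differential $\partial$ acts on them. The coproduct splits as $\Delta_{\rm in}+\Delta_{\rm out}$, according to whether the base vertex lies in $A$. We keep the base vertex in the corresponding tensor factor.

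Call a chain $y$ of such graphs a *pointed primitive cycle* if
$$\partial y=\Delta_{\rm in}y=\Delta_{\rm out}y=0 .$$
Forgetting the base vertex then gives a primitive cycle. Write $\vee$ for gluing at base vertices, with the edge orders concatenated.

**Lemma 6.** Every primitive cycle $z$ of loop order $n\ne1$ lifts to a pointed primitive cycle $z^\circ$. If $y,y'$ are pointed primitive cycles, then so is $y\vee y'$.

*Proof.* Put
$$\mu\Gamma=\sum_{v\text{ aerial}}(\mathrm{outdeg}(v)-1)\,(\Gamma,v).$$
The coefficients add under contraction of an edge, so $\partial\mu=\mu\partial$. Passing to $\Gamma|_A$ or $\Gamma/A$, for closed $A$, changes no out-degree of an aerial vertex. So
$$\Delta_{\rm in}\mu=(1\otimes\mu)\Delta,\qquad\Delta_{\rm out}\mu=(\mu\otimes1)\Delta .$$
The coefficients sum to $n-1$. Hence we may take $z^\circ=\mu z/(n-1)$.

The differential $\partial$ is a derivation for $\vee$. A closed subset of $\Gamma\vee\Gamma'$ is a pair $(A,A')$ of closed subsets, which both contain the base vertex or both omit it. The corresponding term of the coproduct depends on $(\Gamma,A)$ only through the pointed pair $\Gamma/A\otimes\Gamma|_A$.

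So, for fixed $(\Gamma',A')$, the terms with $A$ nonempty and proper sum to a linear function of $\Delta_{\rm in}y$ or $\Delta_{\rm out}y$. This is zero. In the remaining terms $A'$ is nonempty and proper, and they vanish in the same way. ∎

Define $z*z'$ to be $z^\circ\vee z'^\circ$ with the base vertex forgotten.

By (F1), we can choose cocycles $\gamma_\psi$ without cut vertices representing the elements $\psi\in\mathfrak{grt}_1$, linearly in $\psi$ and compatibly with weights. Let $U_\psi$ be obtained from $U^K$ by the action of $\exp\gamma_\psi$. By (F2), the $U_\psi$ represent every homotopy class exactly once. We regard homotopy invariants as functions of $\psi$.

**Lemma 7.** For primitive cycles $z,z'$ of degree $2$ and loop orders $n,n'\neq 1$, we have $\chi_z\in R_{[n]}$ and $\chi_{z*z'}=\chi_z\chi_{z'}$. For $\psi\in\mathfrak g_n$,
$$\chi_z(U_\psi)=\chi_z(U^K)+\langle z,\gamma_\psi\rangle. \tag{3}$$

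*Proof.* Let $\Gamma$ be connected, with $n+1$ aerial vertices, no ground vertices and $2n$ edges. Its Kontsevich weight $c^K(\Gamma)$ can be computed by fixing any one vertex at $i$ and integrating over the other $n$ points of the upper half-plane. Graphs of other degrees have weight zero.

Reflection in the imaginary axis changes the sign of each of the $2n$ angle forms, and multiplies the orientation by $(-1)^n$. So $c^K(\Gamma)=0$ for odd $n$. Fixing the base vertex at $i$ and applying Fubini's theorem gives
$$c^K(\Gamma\vee\Gamma')=c^K(\Gamma)\,c^K(\Gamma').$$

A cocycle acts on formality morphisms by insertion into aerial vertices. Transposing, and absorbing the sign convention for the action into $\gamma_\psi$, we get
$$c_\Gamma(U_\psi)=c^K(e^{D_\psi}\Gamma),\qquad D_\psi\Gamma=\sum_{S\subset V(\Gamma)}\pm\,\langle\Gamma|_S,\gamma_\psi\rangle\ \Gamma/S .$$
Here $S$ is collapsed to an aerial vertex, and $\gamma_\psi$ is summed over all directions of its edges.

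The weight $j$ part of $\psi$ lowers the loop order by $j$. Since $c^K$ vanishes in odd loop order, $\chi_z\in R_{[n]}$. For $\psi\in\mathfrak g_n$ we have $D_\psi z=\langle z,\gamma_\psi\rangle\bullet$. Indeed, insertion is a derivation for $\circ$, so $D_\psi z$ is primitive, and it has loop order zero. This gives (3).

A connected subgraph of $\Gamma\vee\Gamma'$ without cut vertices lies in $\Gamma$ or in $\Gamma'$. So $D_\psi$ is an even derivation for $\vee$ on pointed graphs. Hence $c^K\circ e^{D_\psi}$ is multiplicative. ∎

**Lemma 8.** Let $I_n\subset R_{[n]}$ be subspaces with $I_0=I_2=k$ and $I_pI_q\subset I_{p+q}$. Suppose that every linear form on $\mathfrak g_n$ is, up to an additive constant, the restriction of an element of $I_n$. Then $I_n=R_{[n]}$ for all $n$.

*Proof.* Use induction on $n$, starting from $R_{[1]}=0$. The elements of $R_{[n]}$ that are constant on $\mathfrak g_n$ form the space
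$$R_{[n-2]}+\sum_{0<p<n}R_pR_{n-p}.$$
By induction this lies in $I_2I_{n-2}+\sum_{0<p<n}I_pI_{n-p}\subset I_n$. The quotient of $R_{[n]}$ by this space is $\mathfrak g_n^*$, and $I_n$ maps onto it by hypothesis. ∎

**Proof of part 2.** We apply Lemma 8 twice.

First take $I_n=\{\chi_z:z\in\mathcal A_n\}$, noting that $\mathcal A_1=0$ by Proposition 5. We have $\chi_\bullet=1$ and $\chi_{W_2}=-1/24$. The other hypotheses follow from Lemma 7 and the injectivity in Proposition 5. So $\chi:\mathcal A_n\to R_{[n]}$ is surjective. By the dimension bound in Proposition 5, it is an isomorphism:
$$\chi:\mathcal A_n\xrightarrow{\ \cong\ }R_{[n]}. \tag{4}$$

Next let $I_n$ be spanned by the coefficients of the words of length $n$ in $\Phi_{U_\psi}=\exp(\psi)\cdot\Phi_{AT}$. We check the hypotheses.

* An element of $\mathfrak g_j$ acts on series by a linear operator that raises word length by $j$. Since $\Phi_{AT}$ is even, $I_n\subset R_{[n]}$.
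* Associators are group-like, so the shuffle relations give $I_pI_q\subset I_{p+q}$.
* The constant term and the coefficient of $XY$ are nonzero constants.
* For $\psi\in\mathfrak g_n$, the length $n$ part of the associator changes by $\pm\psi$. The coefficients of $\psi$ span $\mathfrak g_n^*$.

So these coefficients also span $R_{[n]}$. Define $z_w$ as the preimage under (4) of the coefficient of $w$. The resulting identity holds for every $U_\psi$, and hence for every $U$ by part 1. Uniqueness and spanning follow from (4). ∎

**Proof of part 3.** By Lemma 7 and (4), the product $*$ descends to homology. Send $z\in\mathcal A_n$ to $\sum_jf_{n-2j}\,t^j$, where $f_i$ is the component of $\chi_z$ in $R_i$. By (4), this is an isomorphism of graded algebras $\mathcal A\cong R[t]$.

By (F3) and the Poincaré–Birkhoff–Witt theorem, the Hilbert series of $R[t]$ is
$$\frac1{1-s^2}\cdot\frac1{1-s^3-s^5-\cdots}=\frac1{1-s^2-s^3}.\qquad∎$$

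**Proof of part 4.** Insertion of a cocycle of weight $j$ adds $j$ aerial vertices. So every weight of $U_\psi$ is a polynomial in finitely many coordinates of $\psi$. A homotopy invariant polynomial in the weights therefore defines an element of $R$, and it is determined by this element.

Under $\mathcal A\cong R[t]$, the map $\chi:\mathcal A\to R$ is evaluation at $t=1$. It is surjective, and its kernel is generated by $1-t=1+24W_2$. ∎

**Remark.** The number $n+1$ of vertices in part 2 is optimal whenever $\mathfrak g_n\ne0$. For $0\ne\psi\in\mathfrak g_n$, the morphisms $U^K$ and $U_\psi$ have the same weights on all graphs with at most $n$ aerial vertices. Their associators differ in length $n$.

## 6. Chains: the proof of part 5

We extend the argument given for wheels in [W1].

Let $V^{(p)}$ be the part of $V$ acting on Hochschild chains $a_0\otimes\dots\otimes a_p$. It is a series of Shoikhet graphs with boundary vertices $a_0,\dots,a_p$. The terms of $V^{(0)}$ and $V^{(1)}$ without aerial vertices are $a_0\mapsto a_0$ and $a_0\otimes a_1\mapsto a_0\,da_1$.

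Only cochains of arity $0$ and $1$ act nontrivially on a chain $a_0$. So the equation for a morphism of $L_\infty$ modules, evaluated on such a chain, is
$$\delta_0V^{(0)}\ \pm\ V^{(0)}\circ_{a_0}U^{(1)}\ \pm\ V^{(1)}\circ_{a_1}u\ =\ \pm\,\mathcal LV^{(0)}. \tag{5}$$
Here $\mathcal L$ is the linear operation on graphs that takes the Lie derivative of the output form along one additional polyvector field. Neither $\mathcal L$ nor the signs depend on $(U,V)$.

Let $z$ represent a class in $\mathcal A_n$. In each graph of $z^\circ$, add an isolated boundary vertex $a_0$, and add the central vertex with one edge to the base vertex. Call the resulting chain $\hat z$. We pair (5) with $\hat z$.

The first term gives zero because $\partial z^\circ=0$.

The second and third terms are sums over nonempty closed sets $A$ of aerial vertices. In the second term $A$ is collapsed into $a_0$, and in the third it is collapsed to $a_1$. The contributions of proper subsets $A$ are linear functions of $\Delta_{\rm in}z^\circ$ and $\Delta_{\rm out}z^\circ$, so they vanish.

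If $A$ consists of all aerial vertices, the collapsed graph has a single edge, from the centre to $a_0$ or to $a_1$. The first graph has weight $0$ in $V^{(0)}$. The second has weight $1$ in $V^{(1)}$, and it contributes $\pm\langle z,u\rangle$.

Therefore
$$\chi_z(U)=\pm\langle\mathcal L^*\hat z,\,V^{(0)}\rangle,$$
with a sign independent of $(U,V)$. Take $\tilde z=\pm\mathcal L^*\hat z$. ∎
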